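\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Recovery of a Sturm--Liouville potential from its Dirichlet spectrum and its odd part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the Dirichlet spectrum determines a potential whose odd part is known. Borg's theorem is the case of zero odd part. With $d$ denoting the smallest distance between two eigenvalues, we prove the following.
\begin{enumerate}[1)]
\item If the supremum norm of the odd part is less than $d/(2\sqrt2)$, the inverse problem has exactly one solution. The factor $1/(2\sqrt2)$ cannot be replaced by a number greater than $1/2$.
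\item For every spectrum and a generic square integrable odd part, the inverse problem has infinitely many solutions.
\end{enumerate}
Uniqueness also fails for a dense set of infinitely differentiable potentials.
\end{abstract}

\section{Introduction}

Let $\lambda_1<\lambda_2<\dots$ be the eigenvalues of the equation
\begin{equation}\label{eq:main}
 -y''(x)+q(x)y(x)=\lambda y(x),\qquad x\in(0,\pi),
\end{equation}
subject to
\begin{equation}\label{eq:bc}
 y(0)=y(\pi)=0,
\end{equation}
where $q\in L^2(0,\pi)$ is real-valued. Split $q$ into its even and odd parts
\[
 q_e(x):=\frac{q(x)+q(\pi-x)}2,\qquad q_o(x):=\frac{q(x)-q(\pi-x)}2 .
\]
Given a sequence $\Lambda=\{\lambda_n\}$ and an odd function $u$, we look for the potentials with spectrum $\Lambda$ and with $q_o=u$. We call this problem $\mathcal I(\Lambda,u)$.

The case $u=0$ is classical. Uniqueness goes back to Borg~\cite{Borg} and Levinson~\cite{Levinson}, and a reconstruction algorithm was given by Hald~\cite{Hald}. P\"oschel and Trubowitz~\cite{PT} described all spectra and all isospectral sets, and showed that each isospectral set contains exactly one even potential; see~\cite{Chelkak} for potentials in $L^p$. One spectrum also suffices if $q$ is known on half of the interval~\cite{HL}. Brown, Schmidt, Shipman and Wood~\cite{BSSW} proved that potentials are parametrized by the spectrum together with a \emph{spectral} measure of asymmetry, an entire function which to first order is a sine transform of $q_o$.

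It is natural to expect the same with $q_o$ itself, since to first order the eigenvalues give the Fourier coefficients of $q_e$ and do not depend on $q_o$ (see, e.g.,~\cite{JR}). Unique recovery from the spectrum and the odd part is indeed mentioned in passing in~\cite[Section~7]{HM}. For $u\ne0$, however, the only proved result known to us is the local one that follows from~\cite{PT} and the inverse function theorem: if $u$ is small, there is exactly one solution \emph{close to the even potential} with the given spectrum. We show that global uniqueness holds under an explicit bound on $u$, and that it is false in general.

Section~\ref{sec:prelim} collects the facts we need about the spectral map and transformation operators. In Section~\ref{sec:estimate} we bound the Hilbert--Schmidt norm of the transformation operator between two isospectral potentials by the difference of their odd parts. From this we deduce in Section~\ref{sec:unique} that $\mathcal I(\Lambda,u)$ has exactly one solution whenever
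\[
 \|u\|_\infty<\frac{d}{2\sqrt2},\qquad d=d(\Lambda):=\min_n(\lambda_{n+1}-\lambda_n),
\]
with no restriction on the even part (Theorem~\ref{thm:unique}). Section~\ref{sec:step} shows that the best possible factor in this statement is at most $1/2$ (Theorem~\ref{thm:step}). We do not determine its exact value.

The last two sections deal with arbitrary odd parts. In Section~\ref{sec:singular} we realize any bounded odd part, together with a tail of any spectrum, by a potential with inverse square singularities at the endpoints, and then insert the missing eigenvalues. In Section~\ref{sec:generic} we conclude that for every $\Lambda$ and a generic $u$ the problem $\mathcal I(\Lambda,u)$ has infinitely many solutions, and that a generic potential is not determined by its spectrum and odd part (Theorem~\ref{thm:generic}).

\section{Preliminaries}\label{sec:prelim}

Functions are real-valued unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(0,\pi)$, and $(Rf)(x):=f(\pi-x)$. The words even and odd refer to $R$, and $U$ is the subspace of odd functions in $L^2$. Let $H(q)$ be the self-adjoint operator of the problem \eqref{eq:main}--\eqref{eq:bc}. Its domain $\mathcal D=W_2^2\cap\mathring W_2^1$ does not depend on $q$. Let $\lambda_n(q)$ and $g_n$ be its eigenvalues and normalized eigenfunctions, with $g_n'(0)>0$, and put $\Lambda(q):=\{\lambda_n(q)\}$. Let $\varphi(x,\lambda;q)$ be the solution of~\eqref{eq:main} with $\varphi(0)=0$, $\varphi'(0)=1$.

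We denote by $\mathcal S$ the set of strictly increasing sequences
\[
 \lambda_n=n^2+c+\xi_n,\qquad c\in\mathbb R,\quad\{\xi_n\}\in l_2,
\]
regarded as an open subset of $\mathbb R\times l_2$. For $\Lambda\in\mathcal S$ we put $M(\Lambda):=\{q\in L^2:\Lambda(q)=\Lambda\}$.

\begin{thm}[{\cite[Chapters 2--6]{PT}}]\label{thm:PT}
Let $\kappa_n(q):=\log|\varphi'(\pi,\lambda_n(q);q)|$.
\begin{enumerate}[(i)]
\item The map $q\mapsto(\Lambda(q),\{n\kappa_n(q)\})$ is a real analytic isomorphism of $L^2$ onto $\mathcal S\times l_2$. Moreover, $c=\pi^{-1}\int_0^\pi q$ and $\varphi(\pi,\lambda;q)=\pi\prod_n(\lambda_n-\lambda)/n^2$.
\item The potential $q$ is even if and only if all $\kappa_n(q)$ vanish. In this case $Rg_n=(-1)^{n-1}g_n$.
\item Each $\lambda_n(q)$ is weakly sequentially continuous on $L^2$ and has gradient $g_n^2$. Uniformly in $x$ we have $g_n(x)=\sqrt{2/\pi}\,\sin nx+O(1/n)$.
\end{enumerate}
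\end{thm}

Thus the solutions of $\mathcal I(\Lambda,u)$ are the preimages of $(\Lambda,u)$ under the real analytic map
\[
 \Psi:L^2\to\mathcal S\times U,\qquad\Psi(q):=(\Lambda(q),q_o),
\]
whose derivative is
\begin{equation}\label{eq:dPsi}
 \Psi'(q)w=\Bigl(\frac1\pi\int_0^\pi w,\ \Bigl\{\int_0^\pi w\Bigl(g_n^2-\frac1\pi\Bigr)\Bigr\},\ w_o\Bigr).
\end{equation}
The operator $\Psi'(0)$ is invertible, because $\{\cos2nx\}_{n\ge0}$ is an orthogonal basis of the even functions. By Theorem~\ref{thm:PT}(iii), $\Psi'(q)-\Psi'(0)$ is a Hilbert--Schmidt operator. We call $q$ \emph{regular} if $\Psi'(q)$ is invertible. By the Fredholm alternative, $q$ is regular if no nonzero even $w\in L^2$ satisfies
\begin{equation}\label{eq:tangent}
 \int_0^\pi wg_n^2=0,\qquad n\ge1 .
\end{equation}
Regular potentials form an open set, on which $\Psi$ is a local homeomorphism.

Next we recall the transformation operators (see~\cite[Chapter~1]{Marchenko}). The equation
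\begin{equation}\label{eq:goursat}
 k(a,b)=\frac12\int_b^aq(s)\,ds+\int_0^a\!\!\int_0^bq(s+t)k(s,t)\,dt\,ds,\qquad a,b\ge0,\quad a+b\le\pi,
\end{equation}
has a unique continuous solution $k=k_q$. It satisfies $k(a,b)=-k(b,a)$ and, being given by successive approximations, depends analytically on $q$ in the supremum norm. With $K_q(x,y):=k_q(\frac{x+y}2,\frac{x-y}2)$ one has
\begin{equation}\label{eq:transf}
 \varphi(x,\lambda;q)=\frac{\sin\sqrt\lambda x}{\sqrt\lambda}+\int_0^xK_q(x,y)\frac{\sin\sqrt\lambda y}{\sqrt\lambda}\,dy .
\end{equation}
We call an integral operator \emph{triangular} if its kernel is square integrable and vanishes for $y>x$. Such operators form an algebra. If $K$ is triangular, then $I+K$ is invertible and $(I+K)^{-1}-I$ is triangular. Hence
\[
 I+K_{\wt q,q}:=(I+K_{\wt q})(I+K_q)^{-1}
\]
defines a triangular operator $K_{\wt q,q}$, and $I+K_{\wt q,q}$ takes $\varphi(\cdot,\lambda;q)$ to $\varphi(\cdot,\lambda;\wt q)$.

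\begin{lem}\label{lem:intertwine}
The identity
\begin{equation}\label{eq:weak}
 (Kf,H(\wt q)h)-(KH(q)f,h)=-(wf,h),\qquad f,h\in\mathcal D,
\end{equation}
holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\Lambda(q)=\Lambda(\wt q)$, $w=\wt q-q$ and $K=K_{\wt q,q}$;
\item $\wt q=q$, $w\in L^2$ satisfies~\eqref{eq:tangent}, and $K$ is the triangular operator $\frac{d}{ds}K_{q+sw,q}\big|_{s=0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of the eigenfunctions $g_n$ of $H(q)$ is dense in $\mathcal D$ in the graph norm, and this norm dominates the supremum norm. So it is enough to take $f=g_n$.

In case (a), $(I+K)g_n$ is an eigenfunction of $H(\wt q)$ with eigenvalue $\lambda_n$. Therefore $((I+K)g_n,H(\wt q)h)=((I+K)H(q)g_n,h)$, which is~\eqref{eq:weak}.

In case (b), put $\varphi=\varphi(\cdot,\lambda_n;q)$. The function $y=K\varphi=\partial_s\varphi(\cdot,\lambda_n;q+sw)|_{s=0}$ satisfies
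\[
 -y''+(q-\lambda_n)y=-w\varphi,\qquad y(0)=0 .
\]
Multiplying by $\varphi$ and integrating, we get $y(\pi)\varphi'(\pi)=-\int w\varphi^2=0$. Hence $y\in\mathcal D$, and \eqref{eq:weak} follows.
\end{proof}

\begin{lem}\label{lem:smooth}
If $q\in C^\infty[0,\pi]$, $\wt q\in L^2$ and $\Psi(\wt q)=\Psi(q)$, then $\wt q\in C^\infty[0,\pi]$.
\end{lem}

\begin{proof}
For any potential $p\in L^2$, equation~\eqref{eq:goursat} gives $\frac d{da}k_p(a,\pi-a)=p_e(a)+J_p(a)$ a.e., where
\[
 J_p(a)=\int_a^\pi p(s)k_p(a,s-a)\,ds-\int_{\pi-a}^\pi p(s)k_p(s-\pi+a,\pi-a)\,ds .
\]
The function $J_p$ is continuous. If $p\in C^j$, then $k_p\in C^{j+1}$ by~\eqref{eq:goursat}, and so $J_p\in C^{j+1}$.

Since $\varphi(\pi,\cdot\,;q)=\varphi(\pi,\cdot\,;\wt q)$, formula~\eqref{eq:transf} and the antisymmetry of the kernels give $k_q(a,\pi-a)=k_{\wt q}(a,\pi-a)$ on $[0,\pi]$. The odd parts are equal, so $\wt q=q+J_q-J_{\wt q}$. Thus $\wt q$ is continuous, and $\wt q\in C^j$ implies $\wt q\in C^{j+1}$.
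\end{proof}

\section{Main estimate}\label{sec:estimate}

Fix $\Lambda\in\mathcal S$ and put
\[
 d_m:=\min_{n\ne m}|\lambda_n-\lambda_m|\ge d,\qquad B:=\Bigl(\sum_md_m^{-2}\Bigr)^{1/2}.
\]
The sum is finite because $d_m\sim2m$. For $0\le r<d/2$ let $\gamma:=\sqrt{d^2-4r^2}$. The next lemma uses the argument of the Kato--Temple inequality~\cite{Kato}.

\begin{lem}\label{lem:temple}
If $q\in M(\Lambda)$ and $\|q_o\|_\infty\le r<d/2$, then $|\lambda_n(q_e)-\lambda_n|\le(d-\gamma)/2$ for all $n$.
\end{lem}

\begin{proof}
Let $\mu=\lambda_n(q_e)$, let $f$ be the corresponding normalized eigenfunction, and let $H=H(q)$. Then $(H-\mu)f=q_of$. This function is orthogonal to $f$, since $f^2$ is even. In particular, $\mu=(Hf,f)\ge\lambda_1$.

By the min--max principle $t:=|\mu-\lambda_n|\le r<d/2$. If $t>0$, then $\mu$ lies between $\lambda_n$ and an adjacent eigenvalue $\lambda'$ of $H$, and $|\lambda'-\mu|\ge d-t$. By the spectral theorem
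\[
 0\le\bigl((H-\lambda_n)f,(H-\lambda')f\bigr)=\|q_of\|^2-t|\lambda'-\mu|\le r^2-t(d-t).
\]
As $t<d/2$, this gives $t\le(d-\gamma)/2$.
\end{proof}

Note that $\gamma>2r$ exactly when $r<d/(2\sqrt2)$.

\begin{thm}\label{thm:estimate}
Let $q,\wt q\in M(\Lambda)$ and $\|q_o\|_\infty,\|\wt q_o\|_\infty\le r<d/(2\sqrt2)$. If a triangular operator $K$ and a function $w\in L^2$ with bounded odd part satisfy~\eqref{eq:weak}, then
\[
 \|K\|_{\HS}\le\frac{\sqrt2\,dB}{\gamma-2r}\,\|w_o\|_\infty .
\]
\end{thm}

\begin{proof}
Put $X:=K-RKR$ and $Y:=K+RKR$. The kernel of $K$ is supported below the diagonal, and that of $RKR$ above it. Therefore
\begin{equation}\label{eq:XY}
 \|X\|_{\HS}=\|Y\|_{\HS}=\sqrt2\,\|K\|_{\HS}.
\end{equation}
We have $RH(q)R=H(q_e)-q_o$, and similarly for $\wt q$. Write~\eqref{eq:weak} for $Rf$ and $Rh$, and subtract the result from~\eqref{eq:weak}:
\[
 (Xf,H(\wt q_e)h)-(XH(q_e)f,h)=-\bigl((\wt q_oY-Yq_o)f,h\bigr)-2(w_of,h).
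\]
Let $\mu_m,f_m$ and $\wt\mu_n,\wt f_n$ be the eigenvalues and normalized eigenfunctions of $H(q_e)$ and $H(\wt q_e)$. Then
\begin{equation}\label{eq:entries}
 (\wt\mu_n-\mu_m)(Xf_m,\wt f_n)=-\bigl((\wt q_oY-Yq_o)f_m,\wt f_n\bigr)-2(w_of_m,\wt f_n).
\end{equation}
The entries $(Xf_n,\wt f_n)$ vanish, because $RXR=-X$ while $f_n$ and $\wt f_n$ have the same parity. For $n\ne m$ Lemma~\ref{lem:temple} yields
\[
 |\wt\mu_n-\mu_m|\ge d_m-(d-\gamma)\ge\frac{\gamma d_m}d\ge\gamma .
\]
Further, $\|\wt q_oY-Yq_o\|_{\HS}\le2r\|Y\|_{\HS}$ and $\sum_n(w_of_m,\wt f_n)^2\le\|w_o\|_\infty^2$ for each $m$. Dividing~\eqref{eq:entries} by $\wt\mu_n-\mu_m$ and taking the $l_2$-norm over all pairs $n\ne m$, we obtain
\[
 \|X\|_{\HS}\le\frac{2r}\gamma\|Y\|_{\HS}+\frac{2dB}\gamma\|w_o\|_\infty .
\]
It remains to use~\eqref{eq:XY}.
\end{proof}

\section{Unique solvability}\label{sec:unique}

Let $\Lambda\in\mathcal S$, and let $u$ be odd with $\|u\|_\infty<d/(2\sqrt2)$.

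\begin{lem}\label{lem:unique}
The problem $\mathcal I(\Lambda,u)$ has at most one solution, and any solution is regular. In particular, every even potential is regular.
\end{lem}

\begin{proof}
Let $w$ be either the difference of two solutions, or an even function satisfying~\eqref{eq:tangent} for a solution $q$. In both cases $w_o=0$, and \eqref{eq:weak} holds by Lemma~\ref{lem:intertwine}. Theorem~\ref{thm:estimate} gives $K=0$, and then \eqref{eq:weak} gives $w=0$.
\end{proof}

To prove existence, consider the set $T$ of those $t\in[0,1]$ for which $\mathcal I(\Lambda,tu)$ is solvable. By Theorem~\ref{thm:PT}, $M(\Lambda)$ contains an even potential $p$, so $0\in T$. By Lemma~\ref{lem:unique} and the inverse function theorem, $T$ is open in $[0,1]$. We show that it is closed.

Let $t_j\in T$, $t_j\to t$, and let $q_j$ solve $\mathcal I(\Lambda,t_ju)$. Put $w_j:=q_j-p$ and $K_j:=K_{q_j,p}$. Theorem~\ref{thm:estimate} shows that $\|K_j\|_{\HS}\le C$ and $\|K_{q_i,q_j}\|_{\HS}\le C|t_i-t_j|$. Since
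\[
 K_i-K_j=K_{q_i,q_j}(I+K_j),
\]
the operators $K_j$ converge in the Hilbert--Schmidt norm to a triangular operator $K$.

\begin{lem}
The sequence $\{w_j\}$ is bounded in $L^2$.
\end{lem}

\begin{proof}
Otherwise we may assume that $\|w_j\|\to\infty$ and that $v_j:=w_j/\|w_j\|$ converges weakly to some $v$. Let $g_n$ be the eigenfunctions of $H(p)$. They are uniformly bounded. With $f=g_n$ and $h=g_m$, identity~\eqref{eq:weak} reads
\begin{equation}\label{eq:wj}
 \bigl(w_jg_m,(I+K_j)g_n\bigr)=(\lambda_n-\lambda_m)(K_jg_n,g_m).
\end{equation}
Take $m=1$, divide by $\|w_j\|$ and let $j\to\infty$. We find that $vg_1$ is orthogonal to the complete system $\{(I+K)g_n\}$. Hence $v=0$.

Now take $m=n$ in~\eqref{eq:wj}:
\[
 \Bigl\{\int_0^\pi v_jg_n^2\Bigr\}=-A_jv_j,\qquad\text{where}\quad A_jf:=\{(f,g_n\,K_jg_n)\}.
\]
Define $A$ in the same way with $K$ in place of $K_j$. Then $A:L^2\to l_2$ is a Hilbert--Schmidt operator, and $\|A_j-A\|_{\HS}\le C\|K_j-K\|_{\HS}\to0$. As $v_j\to0$ weakly, $A_jv_j\to0$ in $l_2$. In addition, $\int_0^\pi v_j=0$ and $(v_j)_o=t_ju/\|w_j\|\to0$. By~\eqref{eq:dPsi}, $\Psi'(p)v_j\to0$. This is impossible, because $p$ is regular and $\|v_j\|=1$.
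\end{proof}

A subsequence of $\{q_j\}$ therefore converges weakly. By Theorem~\ref{thm:PT}(iii) its limit solves $\mathcal I(\Lambda,tu)$. So $T=[0,1]$, and we arrive at the following result.

\begin{thm}\label{thm:unique}
For every $\Lambda\in\mathcal S$ and every odd function $u$ with $\|u\|_\infty<d(\Lambda)/(2\sqrt2)$ there is exactly one potential $q\in L^2$ with spectrum $\Lambda$ and odd part $u$.
\end{thm}

\section{On two potentials with a common piecewise constant odd part}\label{sec:step}

Let $u=\varepsilon$ on $(0,\pi/2)$ and $u=-\varepsilon$ on $(\pi/2,\pi)$, where $\varepsilon>0$ is small. Put
\[
 \beta:=\sum_{k\ge3}\frac{(-1)^{k+1}}{k^2}>0,\qquad s:=\varepsilon-\frac38\beta^2\varepsilon^3,
\]
and let $\Lambda$ be the sequence
\[
 \lambda_1=-s,\qquad\lambda_2=s,\qquad\lambda_n=n^2,\quad n\ge3 .
\]
We shall find two even potentials $p$ with $p+u\in M(\Lambda)$. By Theorem~\ref{thm:PT}, we may take the spectrum $\{\mu_n\}\in\mathcal S$ of $p$ as the unknown.

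The entire functions $a(\lambda):=\varphi(\pi/2,\lambda;p)$ and $b(\lambda):=\varphi'(\pi/2,\lambda;p)$ have order $1/2$. Their zeros are simple and equal $\mu_2,\mu_4,\dots$ and $\mu_1,\mu_3,\dots$, respectively. Matching solutions at $\pi/2$, we see that the eigenvalues of $H(p+u)$ are the zeros of
\[
 a(\lambda-\varepsilon)b(\lambda+\varepsilon)+a(\lambda+\varepsilon)b(\lambda-\varepsilon).
\]
By Hadamard's factorization, $\lambda$ is an eigenvalue if neither of $\lambda\pm\varepsilon$ belongs to $\{\mu_k\}$ and
\begin{equation}\label{eq:product}
 \prod_{k\ge1}\Bigl(\frac{\lambda-\mu_k+\varepsilon}{\lambda-\mu_k-\varepsilon}\Bigr)^{(-1)^k}=-1 .
\end{equation}
For $|t|>|\varepsilon|$ we write $\frac{t+\varepsilon}{t-\varepsilon}=e^{2\varepsilon\theta(t)}$, where $\theta(t)=\frac1t+\frac{\varepsilon^2}{3t^3}+\frac{\varepsilon^4}{5t^5}+\dots$. We look for the $\mu_n$ in the form
\[
 \mu_1=\varepsilon^3\omega-\varepsilon^2\nu,\qquad\mu_2=\varepsilon^3\omega+\varepsilon^2\nu,\qquad\mu_n=n^2+y_n,\quad n\ge3,
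\]
with $\nu>0$, $\omega\in\mathbb R$ and $y=\{y_n\}\in l_2$.

For $\lambda=n^2$, $n\ge3$, the $n$th fraction in~\eqref{eq:product} equals $-(\varepsilon-y_n)/(\varepsilon+y_n)$. Hence \eqref{eq:product} holds if
\begin{equation}\label{eq:tail}
 y_n=(-1)^n\varepsilon\tanh(\varepsilon\sigma_n),\qquad\sigma_n:=\sum_{k\ne n}(-1)^k\theta(n^2-\mu_k).
\end{equation}
This equation forces $|y_n|<\varepsilon$, so that the fraction is finite and nonzero.

For $\lambda=\pm s$ put $z=\pm s-\varepsilon^3\omega$ and $\eta=\varepsilon^2\nu$. The product of the first two factors in~\eqref{eq:product} is $(z^2-(\varepsilon-\eta)^2)/(z^2-(\varepsilon+\eta)^2)$. Hence \eqref{eq:product} holds if
\[
 z^2=\varepsilon^2+\eta^2-2\varepsilon\eta\tanh(\varepsilon\sigma_\pm),\qquad\sigma_\pm:=\sum_{k\ge3}(-1)^k\theta(\pm s-\mu_k).
\]
Here $z^2$ lies strictly between $(\varepsilon-\eta)^2$ and $(\varepsilon+\eta)^2$, so again all the factors are finite and nonzero. After division by $\varepsilon^4$ these two equations become
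\begin{equation}\label{eq:head}
 \nu^2-2\nu\,\frac{\tanh(\varepsilon\sigma_\pm)}\varepsilon+\frac34\beta^2\pm2\omega=\varepsilon^2\Bigl(\frac38\beta^2\pm\omega\Bigr)^2 .
\end{equation}

For bounded complex $\nu,\omega$ and small complex $\varepsilon,y$ we have, uniformly,
\[
 |\sigma_n|\le C\sum_{k\ne n}\frac1{|n^2-k^2|}\le C'\,\frac{\log n}n .
\]
Consequently \eqref{eq:tail}--\eqref{eq:head} is an analytic system for $(y,\nu,\omega)\in l_2\times\mathbb R^2$, which depends analytically on $\varepsilon$ near $0$. At $\varepsilon=0$ equations~\eqref{eq:tail} read $y=0$. Then $\sigma_\pm=\beta$, and \eqref{eq:head} reduces to
\[
 \Bigl(\nu-\frac\beta2\Bigr)\Bigl(\nu-\frac{3\beta}2\Bigr)\pm2\omega=0 .
\]
There are two solutions, with $\omega=0$ and $\nu=\beta/2$ or $\nu=3\beta/2$. At both of them the derivative of the system with respect to $(y,\nu,\omega)$ is block triangular and invertible. The implicit function theorem gives, for small $\varepsilon>0$, two different sequences $\{\mu_n\}\in\mathcal S$, and thus two different even potentials $p$.

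For each of them all terms of $\Lambda$ are eigenvalues of $H(p+u)$. There are no other eigenvalues, since $|\lambda_n(p+u)-\mu_n|\le\varepsilon$. Finally, $d(\Lambda)=2s$ and $\|u\|_\infty/d(\Lambda)\to1/2$ as $\varepsilon\to0$. This establishes the next theorem.

\begin{thm}\label{thm:step}
For every $C>1/2$ there are $\Lambda\in\mathcal S$ and an odd function $u$ with $\|u\|_\infty<C\,d(\Lambda)$ such that $\mathcal I(\Lambda,u)$ has at least two solutions.
\end{thm}

\section{Potentials with inverse square singularities}\label{sec:singular}

For an integer $\ell\ge0$ let
\[
 V_\ell(x):=\frac{\ell(\ell+1)}{\sin^2x},\qquad\mathcal P_\ell:=V_\ell+L^2 .
\]
Thus $\mathcal P_0=L^2$, and $Q_o\in U$ for all $Q\in\mathcal P_\ell$. By Hardy's inequality the form $\int(f'^2+Qf^2)$ is closed and bounded below on $\mathring W_2^1$. It defines an operator $H(Q)$ with discrete spectrum, whose eigenvalues we number as $\lambda_n(Q)$, $n>\ell$.

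It is classical that $\lambda_n(V_\ell)=n^2$, with normalized eigenfunctions
\[
 g_{\ell,n}(x)=\sin^{\ell+1}x\;P_{n-\ell-1}(\cos x),
\]
where $P_j$ are the orthonormal polynomials for the weight $(1-t^2)^{\ell+1/2}$ on $(-1,1)$. The squares $g_{\ell,n}^2$ are even.

\begin{lem}[{\cite{NEM}}]\label{lem:NEM}
The orthonormal Jacobi polynomials $P_j$ for the weight $(1-t)^a(1+t)^b$, $a,b\ge-1/2$, satisfy
\[
 (1-t)^{a+1/2}(1+t)^{b+1/2}P_j^2(t)\le\frac{2e}\pi\bigl(2+\sqrt{a^2+b^2}\bigr),\qquad-1\le t\le1 .
\]
\end{lem}

Taking $a=b=\ell+1/2$, we get the first of the estimates
\begin{equation}\label{eq:gbounds}
 g_{\ell,n}^2(x)\le8\ell,\qquad\sum_{n>\ell}\frac{g_{\ell,n}^2(x)}{n^2}\le\frac1{2\ell},\qquad\ell\ge1 .
\end{equation}
For the second one, put $\mathfrak h(f):=\int(f'^2+V_\ell f^2)$. Since $V_\ell\ge\ell^2$,
\begin{equation}\label{eq:sobolev}
 \|f\|_\infty^2\le\|f\|\,\|f'\|\le\frac{\mathfrak h(f)}{2\ell},\qquad f\in\mathring W_2^1 .
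\end{equation}
Fix $x$ and apply this to a finite sum $f=\sum_nn^{-2}g_{\ell,n}(x)g_{\ell,n}$. Both $f(x)$ and $\mathfrak h(f)$ equal the corresponding partial sum in~\eqref{eq:gbounds}, and the estimate follows.

Operators relating squared eigenfunctions for consecutive values of $\ell$ were used for Bessel equations in~\cite{GR,RS}. We need a version of this idea with a bound independent of $\ell$.

\begin{lem}\label{lem:right}
There is a linear map $\xi\mapsto T\xi$ from square summable sequences $\xi=\{\xi_n\}_{n>\ell}$ to even functions such that
\[
 \int_0^\pi(T\xi)\,g_{\ell,n}^2=\xi_n\quad(n>\ell),\qquad\|T\xi\|^2\le2\pi\|\xi\|_{l_2}^2 .
\]
\end{lem}

\begin{proof}
Put $\xi_n=0$ for $n\le\ell$. We construct even functions $v_0,\dots,v_\ell$ with nonincreasing norms such that $\int v_jg_{j,n}^2=\xi_n$ for $n>j$, and set $T\xi:=v_\ell$. We start from $v_0:=-2\sum\xi_n\cos2nx$, for which $\|v_0\|^2=2\pi\|\xi\|_{l_2}^2$.

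Given $v_j$ with $j<\ell$, let
\[
 w:=(j+1)\cot x,\qquad\eta(x):=\frac1{\sin^{2j+2}x}\int_0^xv_j(t)\sin^{2j+2}t\,dt .
\]
The integral over $(0,\pi)$ vanishes because $\xi_{j+1}=0$, so $\eta$ is odd. For $x\le\pi/2$ we have $|\eta(x)|\le\int_0^x|v_j|$. Hence $\eta(x)=o(x^{1/2})$ as $x\to0$, and $w\eta\in L^2$ by Hardy's inequality. Clearly $v_j=2w\eta+\eta'$. We define the even function $v_{j+1}:=2w\eta-\eta'$. Then
\[
 \|v_j\|^2-\|v_{j+1}\|^2=8\int w\eta\eta'=-4\int w'\eta^2\ge0 .
\]

Let $n>j+1$, $f=g_{j,n}$, $E=n^2-(j+1)^2$ and $h=f'-wf$. The differentiation formula for ultraspherical polynomials shows that $h$ is a multiple of $g_{j+1,n}$. From $V_j=w'+w^2+(j+1)^2$ we get $h'=-wh-Ef$, whence $\|h\|^2=E$. Integration by parts gives
\[
 \int v_jf^2=-2\int\eta fh,\qquad\int v_{j+1}h^2=2\int\eta h(h'+wh)=-2E\int\eta fh .
\]
Thus $\int v_{j+1}g_{j+1,n}^2=\xi_n$.
\end{proof}

In the next proof we apply the Schauder--Tychonoff theorem in the weak topology, as Chelkak~\cite{Chelkak} did for small regular potentials.

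\begin{lem}\label{lem:tail}
Let $\Lambda=\{\lambda_n\}\in\mathcal S$, and let $u$ be a bounded odd function. For all sufficiently large $\ell$ there is $Q\in\mathcal P_\ell$ with $Q_o=u$ and $\lambda_n(Q)=\lambda_n$ for all $n>\ell$.
\end{lem}

\begin{proof}
After subtracting a constant we may assume that $\lambda_n=n^2+\xi_n^0$ with $\{\xi_n^0\}\in l_2$. Let $\mathcal B$ be the closed $l_2$-ball of radius $\delta:=1/(16\pi)$ in the space of sequences $\{\xi_n\}_{n>\ell}$. For $\xi\in\mathcal B$ put
\[
 v:=T\xi,\qquad Q:=V_\ell+u+v,\qquad N_n(\xi):=\lambda_n(Q)-n^2-\xi_n .
\]
Here $\|v\|\le1$. For normalized $f\in\mathring W_2^1$, \eqref{eq:sobolev} gives $|\int vf^2|\le\|f\|_\infty\le\mathfrak h(f)^{1/4}$. The functions $t\pm t^{1/4}$ increase for $t\ge1$, so the min--max principle yields, for large $\ell$,
\[
 |\lambda_n(Q)-n^2|\le\|u\|_\infty+\sqrt n\le\frac n4,\qquad n>\ell .
\]

Fix $n>\ell$ and write $g=g_{\ell,n}$, $H=H(Q)$. As $u$ is odd, $\mu:=(Hg,g)=n^2+\xi_n$. By the last estimate, $\lambda_n(Q)$ is the only eigenvalue of $H$ in $(\mu-n,\mu+n)$. Therefore
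\[
 0\le\bigl((H-\lambda_n(Q))g,(H-\mu\mp n)g\bigr)=\|(H-\mu)g\|^2\pm nN_n(\xi).
\]
Since $\|(H-\mu)g\|\le\|(u+v)g\|$, it follows that
\[
 |N_n(\xi)|\le\frac2n\bigl(\|u\|_\infty^2+\|vg_{\ell,n}\|^2\bigr).
\]
By~\eqref{eq:gbounds},
\[
 \sum_{n>\ell}\frac{\|vg_{\ell,n}\|^4}{n^2}\le8\ell\|v\|^2\int_0^\pi v^2\sum_{n>\ell}\frac{g_{\ell,n}^2}{n^2}\le4\|v\|^4 .
\]
Hence
\[
 \|N(\xi)\|_{l_2}\le\frac{2\|u\|_\infty^2}{\sqrt\ell}+4\|v\|^2\le\frac{2\|u\|_\infty^2}{\sqrt\ell}+\frac\delta2 .
\]
For large $\ell$ the map $\xi\mapsto\{\xi_n^0-N_n(\xi)\}_{n>\ell}$ therefore takes $\mathcal B$ into itself.

This map is continuous in the weak topology of $\mathcal B$, which is metrizable. Indeed, if $\xi^{(j)}\to\xi$ weakly, then the primitives $\int_0^xT(\xi^{(j)}-\xi)$ tend to zero uniformly. So $\int T(\xi^{(j)}-\xi)f^2=o(1)\|f\|\|f'\|$ uniformly in $f\in\mathring W_2^1$, and each eigenvalue converges by the min--max principle. A bounded, coordinatewise convergent sequence in $l_2$ converges weakly.

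By the Schauder--Tychonoff theorem there is a fixed point, and the corresponding $Q$ has the required properties.
\end{proof}

To insert the missing eigenvalues we need the behaviour of solutions near an endpoint. Let $t$ be the distance to that endpoint. Denote by $\mathcal Z$ the class of functions $\rho(t)$ that belong to $W_2^2$ near $t=0$ and satisfy $\rho(0)=\rho'(0)=0$. By Hardy's inequality, a function that is locally in $W_2^2$ for small $t>0$ belongs to $\mathcal Z$ if and only if $t^{-2}\rho$, $t^{-1}\rho'$ and $\rho''$ are square integrable near $0$. The set $1+\mathcal Z$ is closed under products and reciprocals.

\begin{lem}\label{lem:asympt}
\begin{enumerate}[(a)]
\item If $m\ge2$, $\rho\in\mathcal Z$ and $F'(t)=-mt^{-m-1}(1+\rho)$, then $F=t^{-m}(1+\rho_1)$ with $\rho_1\in\mathcal Z$.
\item Let $Q\in\mathcal P_L$, $L\ge1$, and $\lambda\in\mathbb R$. Near each endpoint the equation $-y''+Qy=\lambda y$ has a solution $t^{L+1}(1+\rho)$, $\rho\in\mathcal Z$. Every solution not proportional to it has the form $Ct^{-L}(1+\rho_1)$ with $C\ne0$ and $\rho_1\in\mathcal Z$.
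\end{enumerate}
\end{lem}

\begin{proof}
(a) For a small $t_0>0$ we have $\rho_1=Ct^m+mt^m\int_t^{t_0}s^{-m-1}\rho(s)\,ds$. Thus
\[
 t^{-2}|\rho_1(t)|\le C'+m\int_t^{t_0}\frac{|\rho(s)|}{s^2}\,\frac{ds}s,
\]
which is square integrable by the dual Hardy inequality. The relation $t\rho_1'=m(\rho_1-\rho)$ and its derivative show that $t^{-1}\rho_1'$ and $\rho_1''$ are square integrable too.

(b) Write $Q-\lambda=L(L+1)t^{-2}+r$, with $r\in L^2$ near $0$. The function $y=t^{L+1}h$ is a solution if
\[
 h'(t)=t^{-2L-2}\int_0^ts^{2L+2}r(s)h(s)\,ds,\qquad h(0)=1 .
\]
By the contraction principle this problem has a continuous solution near $0$. It satisfies $|h'(t)|\le C\int_0^t|r|$. So $t^{-1}h'$ and $h''=rh-(2L+2)t^{-1}h'$ are square integrable, and $h\in1+\mathcal Z$. Every solution not proportional to $y$ equals $yF$, where $F'$ is a nonzero multiple of $y^{-2}$. Now apply (a) with $m=2L+1$.
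\end{proof}

In particular, for $Q\in\mathcal P_\ell$, $\ell\ge0$, the solutions that tend to zero at a given endpoint form a one-dimensional space. A number $\lambda$ is an eigenvalue of $H(Q)$ exactly when the spaces for the two endpoints coincide.

The construction in the next lemma is the double commutation method~\cite{GL,GT}, which is known to change the strength of inverse square singularities~\cite{AHM,KST}. The point here is to insert two eigenvalues at opposite endpoints with equal weights. The large part of the perturbation is then even.

\begin{lem}\label{lem:insert}
Let $Q\in\mathcal P_{\ell+2}$, $\ell\ge0$, and let $\alpha_1\ne\alpha_2$ be real numbers outside the spectrum of $H(Q)$. For small $\tau>0$ there are $Q_\tau\in\mathcal P_\ell$ such that the spectrum of $H(Q_\tau)$ is that of $H(Q)$ together with $\alpha_1$ and $\alpha_2$, and
\[
 \|(Q_\tau)_o-Q_o\|\to0,\qquad\|Q_\tau-V_\ell\|\to\infty\qquad\text{as }\tau\to0 .
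\]
\end{lem}

\begin{proof}
Let $L=\ell+2$ and $m=2L-1\ge3$. Let $y_1$ be a solution with $\lambda=\alpha_1$ that vanishes at $0$, and $y_2$ a solution with $\lambda=\alpha_2$ that vanishes at $\pi$. By Lemma~\ref{lem:asympt} we can normalize each of them to have the form $\sqrt m\,t^{-L}(1+\rho)$, $\rho\in\mathcal Z$, at the opposite endpoint. Put
\[
 F_1:=\int_0^xy_1^2,\qquad F_2:=\int_x^\pi y_2^2,\qquad W:=\frac{y_1y_2'-y_1'y_2}{\alpha_1-\alpha_2},
\]
so that $W'=y_1y_2$, and define
\[
 \Gamma:=\begin{pmatrix}\tau^{-1}+F_1&W\\W&-\tau^{-1}-F_2\end{pmatrix},\qquad
 D:=-\tau^2\det\Gamma=(1+\tau F_1)(1+\tau F_2)+\tau^2W^2>0,
\]
\[
 Q_\tau:=Q-2(\log D)'' .
\]

\emph{The odd part.} We compare $D$ with the even function
\[
 D_0:=(1+\tau x^{-m})(1+\tau(\pi-x)^{-m}).
\]
Near $x=0$ Lemma~\ref{lem:asympt} gives $F_2=x^{-m}(1+\rho_1)$ with $\rho_1\in\mathcal Z$. It also shows that $y_1y_2$ is a multiple of $x(1+\rho)$, $\rho\in\mathcal Z$. Thus $F_1$ and $W$ belong to $W_2^2$ near $0$, and $x^mW^2\in\mathcal Z$. With $\chi:=\tau/(\tau+x^m)$ we have
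\[
 \frac D{D_0}=\frac{(1+\tau F_1)(1+\chi\rho_1)+\tau\chi\,x^mW^2}{1+\tau(\pi-x)^{-m}} .
\]
The functions $\chi$, $x\chi'$ and $x^2\chi''$ are bounded uniformly in $\tau$, and for $x>0$ they tend to zero as $\tau\to0$. By dominated convergence, $\chi\rho\to0$ in $W_2^2$ near $0$ for every $\rho\in\mathcal Z$. So $D/D_0\to1$ in $W_2^2$ on a fixed neighbourhood of $0$. The same holds near $\pi$ by symmetry, and it is clear on compact subintervals of $(0,\pi)$. Therefore
\begin{equation}\label{eq:Qtau}
 Q_\tau=Q-2(\log D_0)''+r_\tau,\qquad\|r_\tau\|\to0 .
\end{equation}
Since $D_0$ is even, $(Q_\tau)_o\to Q_o$ in $L^2$. Next,
\[
 -2\bigl(\log(1+\tau x^{-m})\bigr)''=-\frac{2m}{x^2}-2\bigl(\log(\tau+x^m)\bigr)'',\qquad L(L+1)-2m=\ell(\ell+1).
\]
Hence \eqref{eq:Qtau} shows that $Q_\tau\in\mathcal P_\ell$. It also shows that $Q_\tau\to Q$ in $L^2$ on compact subintervals of $(0,\pi)$. As $Q-V_\ell\notin L^2$, we get $\|Q_\tau-V_\ell\|\to\infty$.

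\emph{The solutions.} Let $y:=(y_1,y_2)^T$, $A:=\operatorname{diag}(\alpha_1,\alpha_2)$, $z:=\Gamma^{-1}y$ and $\vartheta:=y^Tz$. Then
\[
 \Gamma'=yy^T,\qquad A\Gamma-\Gamma A=y(y')^T-y'y^T .
\]
It follows that $\vartheta=(\log D)'$, $(\Gamma^{-1})'=-zz^T$ and
\[
 z'=\Gamma^{-1}y'-\vartheta z,\qquad\vartheta'=2z^Ty'-\vartheta^2,\qquad\Gamma^{-1}Ay=Az+(z^Ty')z-\vartheta\Gamma^{-1}y' .
\]
Differentiating the first of these relations and using the other two, we obtain
\begin{equation}\label{eq:z}
 z''=(Q-2\vartheta'-A)z=(Q_\tau-A)z .
\end{equation}
Now let $-f''+Qf=\lambda f$ with real $\lambda\ne\alpha_1,\alpha_2$, and put
\[
 \omega:=(A-\lambda)^{-1}(yf'-y'f),\qquad\widehat f:=f-z^T\omega .
\]
Then $\omega'=yf$ and $\widehat f\,'=f'-(z')^T\omega-\vartheta f$. By~\eqref{eq:z},
\[
 (z'')^T\omega=(Q_\tau-\lambda)z^T\omega-\vartheta f'+(z^Ty')f,
\]
and one more differentiation gives $\widehat f\,''=(Q_\tau-\lambda)\widehat f$.

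The linear map $f\mapsto\widehat f$ is injective. Indeed, $(\Gamma^{-1}\omega)'=z\widehat f$. If $\widehat f=0$, then $f=y^T\Gamma^{-1}\omega$ is a linear combination of $y_1$ and $y_2$ with constant coefficients. As $\lambda$, $\alpha_1$, $\alpha_2$ are distinct, $f=0$.

\emph{The spectrum.} For fixed $\tau$ and $x\to0$ we have $\Gamma_{11}\to\tau^{-1}$, $W=O(1)$ and $\Gamma_{22}\sim-x^{-m}$. Therefore
\[
 z_1=O(x^{L-1}),\qquad z_2\sim-\sqrt m\,x^{L-1}.
\]
In the same way, $z_1\sim\sqrt m\,(\pi-x)^{L-1}$ and $z_2=O((\pi-x)^{L-1})$ as $x\to\pi$. By~\eqref{eq:z}, $\alpha_1$ and $\alpha_2$ are eigenvalues of $H(Q_\tau)$.

If $f$ vanishes at an endpoint, then $\omega'=yf$ is bounded there. Hence $\omega$ is bounded there too, and $\widehat f$ vanishes at the same endpoint. So, for each endpoint, the injective map $f\mapsto\widehat f$ takes the one-dimensional space of solutions vanishing there onto the corresponding space for $Q_\tau$. Thus $\lambda\ne\alpha_1,\alpha_2$ is an eigenvalue of $H(Q_\tau)$ if and only if it is an eigenvalue of $H(Q)$.
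\end{proof}

\section{Non-uniqueness for generic data}\label{sec:generic}

\begin{lem}\label{lem:dense}
For every $\Lambda\in\mathcal S$ the regular potentials are dense in $M(\Lambda)$.
\end{lem}

\begin{proof}
Let $q\in M(\Lambda)$. By Theorem~\ref{thm:PT} there is a real analytic curve $q_s\in M(\Lambda)$, $s\in\mathbb R$, with $\kappa_n(q_s)=s\kappa_n(q)$ for all $n$. We have $q_1=q$, and $q_0$ is even, hence regular by Lemma~\ref{lem:unique}. The operators $\Psi'(0)^{-1}\Psi'(q_s)-I$ are compact and depend analytically on $s$. By the analytic Fredholm theorem, $q_s$ is regular for all $s$ outside a discrete set.
\end{proof}

For $j=1,2,\dots$ consider the open subset
\[
 G_j:=\{\Psi(q):\ q\text{ is regular},\ \|q\|>j\}
\]
of $\mathcal S\times U$. We claim that for each $\Lambda=\{\lambda_n\}\in\mathcal S$ the open set $G_j(\Lambda):=\{u:(\Lambda,u)\in G_j\}$ is dense in $U$.

It is enough to approximate a bounded odd function $u$. Choose a large even $\ell\ge2$ and take $Q\in\mathcal P_\ell$ from Lemma~\ref{lem:tail}. Apply Lemma~\ref{lem:insert} $\ell/2$ times, inserting in turn the pairs
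\[
 (\lambda_{\ell-1},\lambda_\ell),\ (\lambda_{\ell-3},\lambda_{\ell-2}),\ \dots,\ (\lambda_1,\lambda_2).
\]
If $\tau$ is chosen small enough at each step, we obtain $q\in M(\Lambda)$ with $\|q\|>j$ and with $\|q_o-u\|$ as small as we wish. By Lemma~\ref{lem:dense} we may take $q$ regular. This proves the claim.

By Baire's theorem $\bigcap_jG_j(\Lambda)$ is a dense $G_\delta$ subset of $U$. For $u$ in this set the solutions of $\mathcal I(\Lambda,u)$ form an unbounded set.

We now pass from the data to the potentials. By Lemma~\ref{lem:dense} every nonempty open subset of $L^2$ contains a regular potential, so its image under $\Psi$ has nonempty interior. Consequently the preimage under $\Psi$ of an open dense set is open and dense. In particular, $\bigcap_j\Psi^{-1}(G_j)$ is a dense $G_\delta$ subset of $L^2$.

Finally, let $O_N$ be the set of points of $\mathcal S\times U$ with at least $N$ regular preimages. It is open by the inverse function theorem, and dense because it contains $\bigcap_jG_j$. Hence $C^\infty[0,\pi]\cap\Psi^{-1}(O_N)$ is dense in $L^2$. For $q$ in this set all solutions of $\mathcal I(\Lambda(q),q_o)$ are smooth by Lemma~\ref{lem:smooth}. We summarize these conclusions.

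\begin{thm}\label{thm:generic}
\begin{enumerate}[(i)]
\item For every $\Lambda\in\mathcal S$ there is a dense $G_\delta$ set of $u\in U$ for which $\mathcal I(\Lambda,u)$ has infinitely many solutions. These solutions form an unbounded subset of $L^2$.
\item There is a dense $G_\delta$ set of potentials $q\in L^2$, each of which shares its spectrum and its odd part with infinitely many other potentials.
\item For every $N$ there is a set of potentials $q\in C^\infty[0,\pi]$, dense in $L^2$, for which $\mathcal I(\Lambda(q),q_o)$ has at least $N$ solutions in $C^\infty[0,\pi]$.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), for every spectrum, including $\lambda_n=n^2$, there are odd parts of arbitrarily small $L^2$-norm with infinitely many solutions. Thus the supremum norm in Theorem~\ref{thm:unique} cannot be replaced by the $L^2$-norm, even if the bound is allowed to depend on $\Lambda$ in an arbitrary way.
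\end{rem}

\end{document}
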